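# The Complexity of Euclidean Distance Matrix Completion: Classifying the Distances from Triviality

Claude

*Autonomous unpublished manuscript*

## Abstract

The $d$-Euclidean Distance Matrix Completion problem ($d$-EDMC) asks for points in $\mathbb R^d$ that match a partial matrix of squared distances. If some distances to fixed anchor points are also prescribed, it becomes Sensor Network Localization ($d$-SNL). Both problems are NP-hard, and exact polynomial-time algorithms have been known for only a few patterns of specified entries. Fomin, Golovach, Ramanujan, and Saurabh recently asked which structural measures of the pattern lead to tractability. We prove:

1. A dichotomy for $d$-SNL over **all hereditary classes** of patterns. Suppose that, for each $q$, the paths that are unions of $q$ induced matchings have bounded length in the class. Then the problem is polynomial-time solvable in every fixed dimension. On every other class it is NP-hard, under non-uniform reductions, in some fixed dimension and with a constant number of anchors.
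2. A trichotomy for $d$-EDMC over **all graph parameters** that stay bounded under taking induced subgraphs and adding a vertex. We determine when the problem is fixed-parameter tractable, when it is W[1]-hard but in XP, and when it is NP-hard for constant parameter values. The first case consists of the parameters that bound the independence number.
3. Answers to the open questions of Fomin et al. The problem is W[1]-hard in $\mathbb R^3$ for each of fill-in, vertex cover number and tree-depth, and it is in XP for tree-depth and $d$.

The algorithms are exact, work in the Turing model, and assume nothing about general position.

## 1 Introduction

Suppose that we know some of the pairwise distances among $n$ points and wish to decide whether the points fit in $\mathbb R^d$. The known pairs form a graph $G=(V,E)$. Their squared distances $m_{xy}$ form a symmetric *$G$-partial matrix* $M$ with zero diagonal. A *realization* of $M$ is a map $p\colon V\to\mathbb R^d$, not necessarily injective, such that
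$$\|p_x-p_y\|^2=m_{xy}\qquad\text{for all }xy\in E.$$
The problem $d$-EDMC asks whether a realization exists.

In $d$-SNL the vertices of $G$ are called *sensors*. The input also contains *anchors*, which are fixed points of $\mathbb Q^d$, and squared distances for an arbitrary set of sensor–anchor pairs. Thus $d$-EDMC is the case without anchors. Restricting either problem to a graph class $\mathcal C$ means requiring $G\in\mathcal C$.

Saxe [21] proved that $d$-EDMC is NP-hard for every $d$, while the problem is easy when $G$ is complete. Fomin, Golovach, Ramanujan, and Saurabh [11] proposed to parameterize it by the distance from such trivial instances, and asked which notions of distance can be used by an algorithm. They found three: the size of the largest unspecified block, the edge clique cover number, and the fill-in. We look for a classification.

> **Which property of the pattern of specified entries separates the tractable cases from the hard ones?**

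Our main result, Theorem 5, identifies this property for $d$-SNL on hereditary classes. Theorem 8 turns it into a classification of structural parameters for $d$-EDMC.

### 1.1 Our results and methods

We start with a lower bound, which settles the questions on fixed-parameter tractability left open in [11].

**Theorem 1.** *$3$-EDMC is W[1]-hard parameterized by the vertex cover number of $G$. Hence it is W[1]-hard parameterized by the fill-in or by the tree-depth.*

#### 1.1.1 Distance from Triviality I

Complete graphs are the graphs of independence number one. Our first algorithm shows that any bound on the independence number allows compression.

**Theorem 2 (Compression for bounded independence number).** *There is a computable function $f$ with the following property. Given $d$, $\alpha$ and a $G$-partial matrix $M$, where $G$ has independence number at most $\alpha$, one can find in time $f(d,\alpha)|M|^{O(1)}$ a principal submatrix of order at most $f(d,\alpha)$ that is realizable in $\mathbb R^d$ if and only if $M$ is. In particular, $d$-EDMC is FPT parameterized by $d+\alpha$.*

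If the complement of $G$ has no $K_{t,t}$ subgraph, then we can take $\alpha=2t-1$. If $k$ cliques cover the edges of $G$, then we can take $\alpha=k$ after deleting isolated vertices. So Theorem 2 covers both compressible cases of [11], although with larger size bounds. It also extends to these partial matrices Menger's theorem [18] that realizability can be checked on subsets of bounded size.

#### 1.1.2 Distance from Triviality II

A matching is *induced* if no edge of $G$ joins two of its edges. A class is *hereditary* if it is closed under induced subgraphs, and a graph is *$H$-free* if it has no induced copy of $H$. We write $P_t$ for the $t$-vertex path, $+$ for disjoint union, and $sH$ for $s$ disjoint copies of $H$.

**Definition 3 (Thin paths, shallow classes).** A path in $G$, not necessarily induced, is *$q$-thin* if its edge set is a union of at most $q$ induced matchings of $G$. A class $\mathcal C$ is *shallow* if, for every $q$, the $q$-thin paths in graphs of $\mathcal C$ have bounded length.

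**Example 4.** Induced paths are $3$-thin, so a shallow class is $P_t$-free for some $t$. The converse fails (see the proof of Corollary 6). Classes of bounded tree-depth or bounded independence number are shallow. By Lemma 26, so are the $(P_t,K_{t,t})$-free graphs and the $P_5$-free graphs. The latter include all split graphs and cographs.

**Theorem 5 (Dichotomy).** *Let $\mathcal C$ be a hereditary class of graphs.*

*(i) If $\mathcal C$ is shallow, then for every $d$, both $d$-SNL and $d$-EDMC are solvable in polynomial time on $\mathcal C$.*

*(ii) Otherwise there is $d$ such that $d$-SNL on $\mathcal C$, with a constant number of anchors, is NP-hard under non-uniform polynomial-time reductions.*

Part (ii) excludes a polynomial-time algorithm unless $\mathrm{NP}\subseteq\mathrm{P/poly}$. An arbitrary class comes with no procedure for generating its members, so the reduction takes one thin path of each length, with its host graph and matchings, as advice. When these can be constructed efficiently, it is an ordinary reduction. This is the case in the next result.

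**Corollary 6.** *If $H$ is an induced subgraph of $sP_2$ or of $P_5+sP_1$ for some $s$, then $d$-SNL is polynomial-time solvable on $H$-free graphs for every $d$. For every other $H$, $10$-SNL is NP-hard on $H$-free graphs.*

We outline the proof of Theorem 5(i). Once some vertices are placed, the distances from a vertex $x$ to all points in the affine hull of its placed neighbors are determined. This makes some edges redundant. In a shallow class, the edges that remain cannot form long induced paths, because such a path would yield $d+2$ affinely independent points. We use this in three steps.

* Every realization has a decomposition of bounded depth. A single cylindrical algebraic decomposition in constant dimension then gives polynomially many points that suffice for a realization.
* Placing a bounded number of suitable vertices splits the remaining problem into balanced, independent parts.
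* These parts depend on the unknown realization, so we cannot enumerate them. We instead keep a table of partial realizations and combine its entries by minimum cuts. The separators are used only to prove that the table converges.

#### 1.1.3 Distance from Triviality III

It is natural to ask that a distance from triviality stay bounded when we pass to a principal submatrix, or add one row and column.

**Definition 7 (Robust parameters).** A graph parameter $\pi$ is *robust* if there is a nondecreasing function $g$ such that $\pi(H)\le g(\pi(G))$ whenever $H$ is an induced subgraph of $G$, or arises from $G$ by adding one vertex with arbitrary neighbors.

**Theorem 8 (Trichotomy).** *Let $\pi$ be robust and let $\mathcal C_k=\{G:\pi(G)\le k\}$. Parameterize $d$-EDMC by $d+\pi(G)$.*

*(i) If every $\mathcal C_k$ has bounded independence number, the problem is FPT.*

*(ii) If some $\mathcal C_k$ has unbounded independence number and every $\mathcal C_k$ is shallow, the problem is in XP, and it is W[1]-hard for $d=3$.*

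*(iii) If some $\mathcal C_k$ is not shallow, the problem is NP-hard for bounded $d$ and $\pi$.*

Since $\pi$ need not be computable, algorithms and reductions are understood non-uniformly here. Some examples follow.

| Complexity | Parameters |
|---|---|
| FPT | independence number; vertex clique cover number |
| XP and W[1]-hard | vertex cover number; tree-depth; induced matching number; vertex-deletion distance to cluster graphs, split graphs or cographs |
| NP-hard for bounded values | treewidth; feedback vertex number; length of a longest induced path |

### 1.2 Related Work

The closest work is [11], discussed above. Before it, chordal patterns were treated by Bakonyi and Johnson [3] and Laurent [17], and dense patterns in general position by Berger, Kleinberg, and Leighton [6]. Semidefinite programming handles networks whose solution is unique in all dimensions [22]. Localization is NP-hard on unit disk graphs [2]. Encoding signed sums along a cycle goes back to Saxe [21], and an angular version appears in [10]. Our reductions build on this idea.

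Several of our tools come from graph algorithms. Huang and Zhou [15] recently gave a polynomial-time algorithm for list $3$-coloring of $P_t$-free graphs. Their proof uses minimax over random short paths to obtain separators, and a lemma for forgetting earlier separators. Lemmas 22 and 23(a) are geometric counterparts of these two steps, and the recursion built on them follows Robertson and Seymour [19]. Our setting additionally has continuous domains and large cliques.

Lemma 20 adapts the double sampling proof of the $\varepsilon$-net theorem [14]. Combining two independent sets optimally through a bipartite graph is the *optimized crossover* of [1, 4]. Keeping only a linear basis of polynomial constraints is a known sparsification method [16]. For related width bounds on $(P_5+sP_1)$-free graphs, see [7].

## 2 Preliminaries

We write $[k]=\{1,\dots,k\}$. Matrix entries are nonnegative rationals given in binary, and $|M|$ is the encoding length of $M$.

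**Realizations and affine hulls.** Let $N[x]$ be the closed neighborhood of $x$ in $G$. Given a realization $p$, a set $S\subseteq V$ and a vertex $x$, put
$$A_S(x)=\operatorname{aff}\{p_s: s\in S\cap N[x]\}.$$
Affine subspaces may be empty. We say that $S$ *pins* $x$ if $p_x\in A_S(x)$. Every set pins its own elements.

**Observation 9.** *Suppose that $\|z-p_s\|^2=m_{xs}$ for all $s\in S\cap N[x]$. Then $\|z-a\|=\|p_x-a\|$ for all $a\in A_S(x)$. In particular, $z=p_x$ if $S$ pins $x$.*

*Proof.* The function $a\mapsto\|z-a\|^2-\|p_x-a\|^2$ is affine and vanishes at the points spanning $A_S(x)$. ∎

**Observation 10.** *Let $z_1,\dots,z_k\in\mathbb R^d$, and let $A_1,\dots,A_k$ be affine subspaces with $z_i\notin A_i$. If $z_i\in A_j$ for all $i<j$, or if $z_j\in A_i$ for all $i<j$, then $k\le d+1$.*

*Proof.* In the given or the reverse order, each point lies outside the affine hull of its predecessors. ∎

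**Graphs and set systems.** Besides Ramsey's theorem and the minimax theorem for finite games, we use the following results.

**Proposition 11.**

*(a) [13] The chromatic number of a $P_t$-free graph is bounded in terms of $t$ and its clique number.*

*(b) [12] For all $s$ and $t$, a graph with a sufficiently long path has an induced $P_t$ or a $K_{s,s}$ subgraph.*

*(c) (Sauer–Shelah [20]) If a family of subsets of an $n$-set shatters no set of size $t$, then it has at most $(n+1)^t$ members.*

Here a set is *shattered* if each of its subsets is its intersection with some member of the family.

**Algebraic tools.** For a fixed number of variables and fixed degree, quantifier elimination over the reals takes polynomial time. So does exact sign evaluation at real algebraic points [5]. We use the sample points of a cylindrical algebraic decomposition in the following form.

**Proposition 12 ([8], [5, Chapter 11]).** *Given rational polynomials of fixed degree in a fixed number $D$ of variables, one can compute in polynomial time a finite set $\Sigma\subset\mathbb R^D$ of real algebraic points for which there is a map $\rho\colon\mathbb R^D\to\Sigma$ with two properties:*

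*(a) every given polynomial has the same sign at $w$ and at $\rho(w)$;*

*(b) if $w$ and $w'$ agree in their first $j$ coordinates, then so do $\rho(w)$ and $\rho(w')$.*

Both of our reductions need independent rational rotations.

**Observation 13.** *In time polynomial in $n$, one can find $\zeta_1,\dots,\zeta_n\in\mathbb Q(\mathrm i)$ of modulus one, with $O(\log n)$ bits each, such that $\prod_j\zeta_j^{e_j}=1$ for integers $e_j$ only if all $e_j$ are zero.*

*Proof.* The $j$th prime congruent to $1$ modulo $4$ is polynomially bounded in $j$. Write it as $a^2+b^2$ and put $\zeta_j=(a+b\mathrm i)/(a-b\mathrm i)$. All these numerators and denominators are pairwise non-associate primes of the unique factorization domain $\mathbb Z[\mathrm i]$. ∎

This is enough to prove our first lower bound.

**Theorem 1 (restated).** *$3$-EDMC is W[1]-hard parameterized by the vertex cover number, the fill-in, or the tree-depth of $G$.*

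*Proof.* We reduce from Multicolored Clique with color classes $V_1,\dots,V_k$. We may assume that $k\ge2$ and that any two classes are joined by an edge. Assign numbers $\zeta_v$ to the vertices by Observation 13. Let $\Omega_1,\dots,\Omega_r$, where $r=k+\binom k2$, be the sets
$$\{\zeta_v^{k-1}:v\in V_i\}\quad(i\in[k]),\qquad \{(\zeta_u\zeta_v)^{-1}: uv\text{ an edge},\ u\in V_i,\ v\in V_{i'}\}\quad(i<i').$$
A multicolored clique gives elements $\omega_j\in\Omega_j$ with product $1$.

Conversely, suppose that $\prod_j\omega_j^{\pm1}=1$ for some $\omega_j\in\Omega_j$ and some signs. Let $v_i$ be the vertex chosen from $V_i$. Its exponent $\pm(k-1)$ must be cancelled by the $k-1$ chosen edges that meet $V_i$, so all of these edges contain $v_i$. Hence the $v_i$ form a clique.

Identify $\mathbb R^3$ with $\mathbb C\times\mathbb R$. Create vertices $o,e$, and vertices $u_j,a_j,b_j$ for $j\in[r]$. Put $u_{r+1}=u_1$. For each $j$, specify all distances among $o,e,u_j,a_j,b_j$ to be those among the model points
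$$(0,0),\quad(0,1),\quad(1,0),\quad(3,0),\quad(3+\mathrm i,0).$$
In a realization we may assume that $o$ and $e$ are at their model points. Then $u_j$ is at $(z_j,0)$ with $|z_j|=1$. The isometry $\varphi_j$ taking the $j$th five-tuple to the model sends $u_{j+1}$ to $(\omega_j,0)$, where $\omega_j=(z_{j+1}/z_j)^{\pm1}$. Thus $\prod_j\omega_j^{\pm1}=1$ for some signs. Conversely, any numbers $\omega_j$ of modulus one with product $1$ arise in this way.

It remains to force $\omega_j\in\Omega_j$. The convex hull of $\Omega_j$ meets the unit circle exactly in $\Omega_j$. It is an intersection of $O(|\Omega_j|)$ rational half-planes $\langle z,w\rangle\ge\langle\xi,w\rangle$ with $\xi\in\Omega_j$ and $0<|w|\le1$. For $|z|=1$, this inequality is equivalent to $|z-w|\le|\xi-w|$.

For each such half-plane, add a vertex adjacent to $a_j,b_j,u_{j+1}$, with squared distances $|w-3|^2$, $|w-3-\mathrm i|^2$ and $|\xi-w|^2$. In the coordinates $\varphi_j$, the first two constraints confine the new vertex to the circle obtained by rotating $(w,0)$ about the line through $a_j$ and $b_j$. The point of this circle nearest to $(\omega_j,0)$ is $(w,0)$. The opposite point is at distance at least $4>|\xi-w|$. By continuity, the new vertex can be placed if and only if $|\omega_j-w|\le|\xi-w|$, as required.

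The new vertices are pairwise nonadjacent, so $G$ has a vertex cover of size $3r+2$. Hence its tree-depth is at most $3r+3$ and its fill-in is at most $\binom{3r+2}2$. ∎

## 3 Compressing matrices with bounded independence number (distance from triviality I)

**Theorem 2 (restated).** *If $G$ has independence number at most $\alpha$, then an equivalent principal submatrix of order at most $f(d,\alpha)$ can be found in time $f(d,\alpha)|M|^{O(1)}$, and $d$-EDMC is FPT parameterized by $d+\alpha$.*

*Proof.* We first express edge constraints as polynomials. Let $x\in V$, and let $T=(t_0,\dots,t_j)$, with $j\le d$, be a sequence of distinct vertices of $N[x]$. Regard their positions $w_{t_0},\dots,w_{t_j}\in\mathbb R^d$ as indeterminates. Let $B$ have the columns $w_{t_i}-w_{t_0}$ for $i\in[j]$, and put
$$\beta_i=\tfrac12\big(\|w_{t_i}-w_{t_0}\|^2+m_{xt_0}-m_{xt_i}\big),\qquad \Delta_T=\det(B^{\mathsf T}B),\qquad c_{x,T}=w_{t_0}+B(B^{\mathsf T}B)^{-1}\beta.$$
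For $j=0$ this means $\Delta_T=1$ and $c_{x,T}=w_{t_0}$.

Suppose that the $w_{t_i}$ are affinely independent and that $\|z-w_{t_i}\|^2=m_{xt_i}$ for all $i$. Then $B^{\mathsf T}(z-w_{t_0})=\beta$, so $c_{x,T}$ is the orthogonal projection of $z$ onto their affine hull.

For an edge $xy$ and such sequences $T$ in $N[x]$ and $T'$ in $N[y]$, let
$$g_{x,y,T,T'}=\Delta_T^2\Delta_{T'}^2\big(\|c_{x,T}-c_{y,T'}\|^2-m_{xy}\big).$$
This is a rational polynomial of degree at most $8d+2$ in at most $2d(d+1)$ variables.

Choose $r$ such that every $r$-vertex graph has a clique of size $d+2$ or an independent set of size $\alpha+1$. We construct sets $\emptyset=K_0\subseteq\dots\subseteq K_r$. Given $K_i$, call $N[x]\cap K_i$ the *type* of $x$. Obtain $K_{i+1}$ from $K_i$ as follows.

1. Add one vertex of each type that occurs.
2. For all types $\tau,\tau'$ and all sequences $T$ in $\tau$ and $T'$ in $\tau'$, consider the polynomials $g_{x,y,T,T'}$ of the edges $xy$ with $x$ of type $\tau$ and $y$ of type $\tau'$. Select among them a basis of their linear span, and add the ends of the selected edges.

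The size of $K_r$ is bounded by a computable function of $d$ and $\alpha$, and Gaussian elimination gives the claimed running time. We output the principal submatrix $M[K_r]$. It is realizable if $M$ is. For the converse, let $p$ realize $M[K_r]$.

**Claim 14.** *For some $i<r$, the set $K_i$ pins every vertex of $K_{i+1}$.*

*Proof.* Otherwise choose, for each $0\le i<r$, a vertex $x_i\in K_{i+1}$ not pinned by $K_i$. These vertices are distinct, so $d+2$ of them form a clique. Within this clique, $p_{x_i}\in A_{K_j}(x_j)$ for $i<j$, while $p_{x_j}\notin A_{K_j}(x_j)$. This contradicts Observation 10. ◁

Fix such an $i$ and consider the types with respect to $K_i$. Every type $\tau$ is nonempty, because its representative in $K_{i+1}$ is pinned. Choose a sequence $T_\tau$ in $\tau$ whose positions form an affine basis of $p(\tau)$. For every $x\in V$ of type $\tau$, let $p'_x$ be the value of $c_{x,T_\tau}$ at $p$.

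If $x\in K_{i+1}$, then $p_x$ lies in the affine hull of $p(\tau)$, so $p'_x=p_x$. Thus $g_{x,y,T_\tau,T_{\tau'}}$ vanishes at $p$ for every edge selected for $\tau,\tau',T_\tau,T_{\tau'}$. By linearity it vanishes for every edge between these types. The determinants are nonzero at $p$, so $p'$ realizes $M$.

Finally, realizability of $M[K_r]$ is an existential sentence with $d|K_r|$ variables. It can be decided in FPT time [5, Chapter 13]. ∎

## 4 The case of shallow classes (distance from triviality II)

In this section we prove Theorem 5(i). Fix a shallow class $\mathcal C$ and a dimension $d$. All constants may depend on these two. We use shallowness only through the next lemma.

**Lemma 15 (Staircases).** *For every $k$ there is $\ell(k)$ with the following property. Every walk $w_0\dots w_\ell$ with $\ell\ge\ell(k)$ in a graph of $\mathcal C$ has indices $t_1<\dots<t_k$ in $[\ell]$, pairwise at least $k$ apart, and vertices $a_i,b_i\in\{w_{t_i-1},w_{t_i}\}$ such that*
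$$a_i\in N[b_j]\qquad\text{for all } i\le j.$$

We call this a *$k$-staircase*. Note that $a_i=b_i$ is allowed.

*Proof.* Choose $t\ge3$ such that $\mathcal C$ is $P_t$-free. Let $\Gamma$ be the graph on the $\ell$ steps of the walk, in which two steps are adjacent if an end of one is equal or adjacent to an end of the other.

We first show that $\Gamma$ is $P_t$-free. If steps $e_1,\dots,e_t$ form an induced path of $\Gamma$, then their ends induce a connected subgraph of $G$. In this subgraph, an end of $e_i$ can be equal or adjacent to an end of $e_j$ only if $|i-j|\le1$. A shortest path in it from $e_1$ to $e_t$ is therefore an induced path of $G$ with at least $t$ vertices, a contradiction.

Suppose that $\Gamma$ has a proper $q$-coloring. Each color class consists of distinct edges that form an induced matching. So the edges of the walk form a connected graph with at least $\ell/q$ edges and maximum degree at most $q$, in which every path is $q$-thin in $G$. By shallowness, $\ell$ is bounded in terms of $q$.

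By Proposition 11(a), $\Gamma$ therefore has as large a clique as we wish once $\ell$ is large. Keep every $k$th step of this clique. Label each pair of steps by one of four choices of an end of the earlier step and an end of the later step that are equal or adjacent. Ramsey's theorem gives the staircase. ∎

Until the description of the algorithm, fix $G\in\mathcal C$ and a realization $p$ of a $G$-partial matrix. For $S\subseteq V$, define a digraph $D_S$ on the vertices not pinned by $S$:
$$x\to y\quad\Longleftrightarrow\quad y\in N[x]\ \text{ and }\ p_y\notin A_S(x).$$
Every vertex of $D_S$ has a loop. We derive two simple undirected graphs from it.

* $R_S$ has vertex set $V$. Its edges are the pairs joined by arcs in **both** directions.
* $U_S$ has the vertex set of $D_S$. Its edges are the pairs joined by an arc in **at least one** direction.

We have $R_\emptyset=G$. Enlarging $S$ replaces each of $D_S,R_S,U_S$ by a subgraph.

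**Lemma 16.** *There is a constant $\delta$ such that, for every $S$, the induced paths of $R_S$ and of $U_S$ have at most $\delta$ vertices.*

*Proof.* A long induced path has a $k$-staircase with $k$ large. For $i<j$, the vertices $a_i$ and $b_j$ belong to $D_S$, are adjacent in $G$, and are not consecutive on the path.

In $R_S$, both $a_i\to b_i$ and $b_i\to a_i$ hold for each $i$, and at least one of $a_i\to b_j$ and $b_j\to a_i$ fails for each $i<j$. In $U_S$, at least one of the former holds and both of the latter fail. By Ramsey's theorem in the first case, and by the pigeonhole principle in the second, there are $d+2$ indices on which one of the following holds:

* $p_{b_i}\notin A_S(a_i)$ for all $i$, and $p_{b_j}\in A_S(a_i)$ for all $i<j$;
* $p_{a_i}\notin A_S(b_i)$ for all $i$, and $p_{a_i}\in A_S(b_j)$ for all $i<j$.

Both contradict Observation 10. ∎

### 4.1 A polynomial set of candidate points

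Say that $S$ *settles* an edge $xy$ of $G$ if $xy$ is not an edge of $R_S$. Then, after possibly exchanging $x$ and $y$, either $S$ pins $x$ or $p_y\in A_S(x)$. In both cases Observation 9 gives, for all $z\in\mathbb R^d$,
$$\|z-p_s\|^2=m_{xs}\ \text{ for all }s\in S\cap N[x]\quad\Longrightarrow\quad\|z-p_y\|^2=m_{xy}.\tag{1}$$

**Lemma 17.** *There are a constant $L$ and lists $\sigma(x)\in V^L$, for $x\in V$, such that $\sigma(x)$ ends with $x$, and every edge $xy$ is settled by the vertices in the longest common prefix of $\sigma(x)$ and $\sigma(y)$.*

*Proof.* Order $V$ linearly and fix $x$. Starting with $S_0=\emptyset$, define the following for $i=0,1,\dots$.

* $C_i$ is the component of $R_{S_i}$ containing $x$, and $r_i$ is its least vertex.
* $Q_0$ is the one-vertex path $r_0$. For $i\ge1$, $Q_i$ is the lexicographically first shortest path from $r_{i-1}$ to $r_i$ in $R_{S_{i-1}}$. It exists because $C_i\subseteq C_{i-1}$.
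* $S_{i+1}=S_i\cup V(Q_i)$.

Each $Q_i$ has at most $\delta$ vertices. Put $k=\max\{2\delta,d+2\}$ and $h=\ell(k)$. We show that $C_h=\{x\}$.

Suppose not. For $i\in[h]$, the vertex $r_i$ is then not isolated in $R_{S_i}$, whereas $r_{i-1}\in S_i$ is. So $Q_1\cdots Q_h$ is a walk with at least $h$ steps. Take a $k$-staircase in it, and let its $i$th step lie in $Q_{n_i}$. Since $k\ge2\delta$, we have $n_{i+1}\ge n_i+2$.

Put $A_j=A_{S_{n_j-1}}(b_j)$. The $j$th step is an edge of $R_{S_{n_j-1}}$, so $p_{a_j}\notin A_j$. For $i<j$ we have $a_i\in S_{n_i+1}\subseteq S_{n_j-1}$ and $a_i\in N[b_j]$, so $p_{a_i}\in A_j$. This contradicts Observation 10.

Pad each $Q_i$ to $\delta$ entries by repeating its last vertex. Let $\sigma(x)$ consist of $Q_0,\dots,Q_{h-1}$ followed by $x$, so that $L=h\delta+1$. Given an edge $xy$, let $i<h$ be the last index with $y\in C_i$. The constructions for $x$ and $y$ produce the same paths $Q_0,\dots,Q_i$. Hence the common prefix contains $S_{i+1}$, which settles $xy$ because $y\notin C_{i+1}$. ∎

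**Lemma 18 (Discretization).** *Given a $G$-partial matrix $M$ with $G\in\mathcal C$, one can compute in polynomial time a set $\Pi\subset\mathbb R^d$ of real algebraic points such that, if $M$ is realizable, then it has a realization with all points in $\Pi$.*

*Proof.* Use variables $w_1,\dots,w_L\in\mathbb R^d$. For all $i\in[L]$, all $I\subseteq[L]$, and all specified entries $m$ and $(m_i)_{i\in I}$ of $M$, including $0$, take the conditions
$$\|w_i-w_L\|^2=m,\tag{2}$$
$$\forall z\in\mathbb R^d:\quad\Big(\bigwedge_{i\in I}\|z-w_i\|^2=m_i\Big)\ \Rightarrow\ \|z-w_L\|^2=m.\tag{3}$$
There are polynomially many, each with a constant number of variables. Eliminate the quantifiers, and apply Proposition 12 to all resulting polynomials, with the variables in the order $w_1,\dots,w_L$. The map $\rho$ then preserves the truth of every condition. Let $\Pi$ consist of the last blocks $w_L$ of the points of $\Sigma$. This computation uses neither a realization nor the lists.

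Now let $p$ be a realization, with lists as in Lemma 17. Let $w(x)\in(\mathbb R^d)^L$ list the positions of the entries of $\sigma(x)$. Let $p'_x\in\Pi$ be the last block of $\rho(w(x))$.

Consider an edge $xy$ whose lists have a longest common prefix of length $j$. Name its ends so that (1) holds for this prefix. Put
$$I=\{i\le j:\sigma(x)_i\in N[x]\},\qquad m_i=m_{x\,\sigma(x)_i},\qquad m=m_{xy}.$$
By (1), $w(y)$ satisfies (3) with these data, and hence so does $\rho(w(y))$. By (2), the point $p'_x$ has squared distance $m_i$ from the $i$th block of $\rho(w(x))$ for each $i\in I$. The first $j$ blocks of $\rho(w(x))$ and $\rho(w(y))$ coincide. Taking $z=p'_x$ in (3) gives $\|p'_x-p'_y\|^2=m_{xy}$. So $p'$ is a realization. ∎

### 4.2 Balanced separators

A set is *closed* if it pins no vertex outside itself. The least closed superset $\operatorname{cl}(S)$ of $S$ is obtained by repeatedly adding pinned vertices. If $F$ is closed, then $D_F$ has vertex set $V\setminus F$, and the out-neighborhood of $x\notin F$ is
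$$N_F^+(x)=\{y\in N[x]:p_y\notin A_F(x)\}.$$
This set contains $x$ and is disjoint from $F$.

We first control large cliques. The *label* of $x$ is the shortest prefix of $\sigma(x)$ that pins $x$. It exists because $\sigma(x)$ ends with $x$. A *group* consists of all vertices with a given label. Thus every group is pinned by at most $L$ vertices.

**Lemma 19.** *Every clique of $G$ meets fewer than $2^{L+1}$ groups.*

*Proof.* Assign to $x$ the binary string that records which entries of its label lie in $N[x]$. There are fewer than $2^{L+1}$ strings. Suppose that adjacent vertices $x,y$ in different groups have the same string. Their labels differ and have equal length, so the common prefix $S$ of their lists is shorter than both labels. Thus $S$ pins neither vertex. Moreover, $A_S(x)=A_S(y)$. It follows that $p_y\notin A_S(x)$ and $p_x\notin A_S(y)$. So $S$ does not settle $xy$, contrary to Lemma 17. ∎

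**Lemma 20.** *For every $\varepsilon>0$ there is a constant $c$ with the following property. For every probability distribution $\mu$ on $V$ there is a set $S$ with $|S|\le c$ such that $\mu(N^+_{\operatorname{cl}(S)}(x))<\varepsilon$ for all $x\notin\operatorname{cl}(S)$.*

*Proof.* A *range with center $x$* is a set $\{y\in N[x]:p_y\notin A\}$, where $A$ is an affine subspace. Put $k=2^{L+1}+2d+2$ and $t=\ell(k)+1$. For $W\subseteq V$, call a subset of $W$ *popular* if it is the intersection of $W$ with each of $2t$ ranges whose centers lie in distinct groups.

**Claim 21.** *If $W$ has at most one vertex in each group, then it has at most $(|W|+1)^t$ popular subsets.*

*Proof.* Otherwise, by Proposition 11(c), the popular subsets shatter some set $\{y_1,\dots,y_t\}$. For each $i<t$, choose a range, with center $x_i$, that contains $y_i$ and $y_{i+1}$ and no other $y_j$. By popularity we can make these choices one at a time so that all $2t-1$ vertices lie in distinct groups.

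Take a $k$-staircase in the path $y_1x_1y_2\dots x_{t-1}y_t$. The vertices $a_i$ with $a_i=b_i$ form a clique, so there are fewer than $2^{L+1}$ such indices.

Next consider the indices for which $b_i$ is a center and $a_i$ is not. Let $A_i$ define the range of $b_i$. Then $p_{a_i}\notin A_i$. For $i<j$, the vertex $a_i$ lies in $N[b_j]$ but outside the range of $b_j$, so $p_{a_i}\in A_j$. By Observation 10 there are at most $d+1$ such indices. Symmetrically, there are at most $d+1$ indices for which $a_i$ is a center and $b_i$ is not. The total is less than $k$, a contradiction. ◁

Choose an integer $s\ge16/\varepsilon$ with
$$(2s+1)^t\,2^{-\varepsilon s/2}<1/4.\tag{4}$$
Put $r=t2^{s+2}$ and $c=8s^2L+s+rL$. Suppose that the lemma fails for $\mu$. Call a group *heavy* if it has measure at least $1/(8s^2)$, and *light* otherwise.

Draw a sequence $Y$ of $s$ independent samples from $\mu$. Let $S$ consist of its entries and the vertices in the labels of all heavy groups. Repeat the following $r$ times: choose $x\notin\operatorname{cl}(S)$ with $\mu(N^+_{\operatorname{cl}(S)}(x))\ge\varepsilon$, record this range, and add the label of $x$ to $S$. Such an $x$ always exists because $|S|\le c$ throughout. We obtain $r$ ranges with centers in distinct groups. Each has measure at least $\varepsilon$ and avoids $Y$ and all heavy groups.

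Draw a second, independent sequence $Y'$ of $s$ samples. By Chebyshev's inequality, each recorded range contains at least $\varepsilon s/2$ entries of $Y'$ with probability at least $3/4$. By Markov's inequality, with probability at least $1/2$, at least $r/2=2t\cdot2^s$ of the ranges do so. In that event, $2t$ of these contain exactly the same entries of $Y'$.

The probability that two of the $2s$ entries lie in the same light group is at most $\binom{2s}2/(8s^2)\le1/4$. Let $W$ be the set of entries that lie in light groups. We conclude that, with probability at least $1/4$, both of the following hold:

1. the entries in light groups lie in pairwise distinct groups;
2. some popular subset of $W$ has size at least $\varepsilon s/2$ and avoids $Y$.

Now fix the samples and, independently for each $i$, swap their $i$th entries with probability $1/2$. This preserves the joint distribution. It changes neither condition 1, nor $W$, nor the popular subsets. Under condition 1, a given subset of $W$ of size at least $\varepsilon s/2$ avoids $Y$ with probability at most $2^{-\varepsilon s/2}$. By Claim 21 and (4), the two conditions hold together with probability less than $1/4$, a contradiction. ∎

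**Lemma 22 (Separators).** *There is a constant $c$ such that, for every $X\subseteq V$, there is a set $S$ with $|S|\le c$ for which each component of $U_{\operatorname{cl}(S)}$ contains at most $2|X|/3$ vertices of $X$.*

*Proof.* Put $k=\max\{2\delta,2d+3\}$, $r=\ell(k)+2$ and $\varepsilon=3^{-r-2}(r\delta)^{-2}$. Take $c$ from Lemma 20. Suppose that, for every $S$ with $|S|\le c$, some component of $U_{\operatorname{cl}(S)}$ meets $X$ in a set $X_S$ of size greater than $2|X|/3$.

For $u,v\in X_S$, fix a shortest $u$–$v$ path $P(S,u,v)$ in $U_{\operatorname{cl}(S)}$. For all other $u,v\in X$, let $P(S,u,v)$ be empty. The *shadow* of this path is the union of the sets $N^+_{\operatorname{cl}(S)}(x)$ over its at most $\delta$ vertices $x$. It contains the path itself.

By Lemma 20, for every distribution $\mu$ on $V$ there is an $S$ all of whose shadows have measure at most $\delta\varepsilon$. The minimax theorem gives a distribution $\nu$ on the sets of size at most $c$ such that
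$$\Pr\big[w\text{ lies in the shadow of }P(S,u,v)\big]\le\delta\varepsilon\qquad\text{for every }w\in V.\tag{5}$$
Here $S\sim\nu$, the vertices $u,v$ are uniform in $X$, and all three are independent.

Independently draw $u_0,\dots,u_r$ uniformly from $X$ and $S_1,\dots,S_r$ from $\nu$. Put $Q_i=P(S_i,u_{i-1},u_i)$. Any two sets $X_S$ share more than a third of $X$. Conditioning on the sets $S_i$, we see that all $Q_i$ are nonempty with probability at least $3^{-r-1}$.

If $|i-j|\ge2$, then $Q_i$ and the shadow of $Q_j$ are independent. By (5), they meet with probability at most $\delta^2\varepsilon$. Since $r^2\delta^2\varepsilon<3^{-r-1}$, there is an outcome in which all paths are nonempty and no such meeting occurs.

In this outcome $Q_{i-1}$ and $Q_{i+1}$ are disjoint, so $Q_i$ has an edge for $1<i<r$. The walk $Q_1\cdots Q_r$ therefore has a $k$-staircase. Since $k\ge2\delta$, its steps lie in distinct, pairwise nonconsecutive paths. Let $F_i$ be the closed set belonging to the path that contains the $i$th step. For $i<j$, the vertices $a_i$ and $b_j$ are adjacent, and neither lies in the shadow of the other's path. Hence
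$$p_{a_i}\in A_{F_j}(b_j)\qquad\text{and}\qquad p_{b_j}\in A_{F_i}(a_i).$$
For each $i$, at least one of $a_i\to b_i$ and $b_i\to a_i$ holds in $D_{F_i}$. One of these alternatives holds for $d+2$ indices, which contradicts Observation 10. ∎

### 4.3 The algorithm

A *placement* is a map $r$ from a subset of $V$ to $\mathbb R^d$ that satisfies all edge constraints within its domain. We identify it with the set of pairs $(x,r_x)$, and write $r|_Z$ for its pairs with $x\in Z$.

**Lemma 23.** *Let $F$ be closed, and let $Y$ be a component of $U_F$.*

*(a) For every $S\subseteq V$, each component of $U_{\operatorname{cl}(F\cup S)}$ inside $Y$ is also a component of $U_{\operatorname{cl}(F\cup(S\cap Y))}$.*

*(b) If a placement $r$ contains $p|_F$, then $r|_Y\cup p|_{V\setminus Y}$ and $p|_Y\cup r|_{V\setminus Y}$ are placements.*

*Proof.* Suppose that $xy\in E$ has exactly one end in $Y$ and that $x\notin F$. Then either $y\in F$ or the arc $x\to y$ is absent from $D_F$. In both cases
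$$p_y\in A_F(x).\tag{6}$$

(a) By (6), for $x\in Y$ and $T\supseteq F$, the subspace $A_T(x)$ depends only on $T\cap Y$. Build $\operatorname{cl}(F\cup S)$ one vertex at a time. By induction, each vertex of $Y$ that is added also belongs to $\operatorname{cl}(F\cup(S\cap Y))$. So the two closures agree on $Y$, and their graphs $U$ agree inside $Y$. Both graphs are subgraphs of $U_F$, so neither has an edge leaving $Y$.

(b) Let $xy$ have exactly one end in $Y$, with $x$ in the domain of $r$. We need $\|r_x-p_y\|^2=m_{xy}$. If $x\in F$, this holds because $r_x=p_x$. Otherwise $r_x$ has the prescribed distances to the points $p_s$ with $s\in F\cap N[x]$, and we apply (6) and Observation 9. ∎

**Theorem 5(i) (restated).** *If $\mathcal C$ is shallow, then for every $d$, both $d$-SNL and $d$-EDMC are solvable in polynomial time on $\mathcal C$.*

*Proof.* We first remove the anchors. Add them to $G$ as a clique with their true mutual distances. Every realization of this clique can be moved to the given positions by an isometry, so we obtain an equivalent instance of $d$-EDMC.

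An induced matching has at most one edge that meets a given clique. Thus a $q$-thin path has at most $q$ edges that meet the anchors, and its other edges form at most $q+1$ paths that are $q$-thin in $G$. The enlarged graphs therefore form a shallow class, and it suffices to solve $d$-EDMC.

Compute $\Pi$ by Lemma 18. From now on, placements take values in $\Pi$. Two pairs $(x,z)$ and $(y,z')$ in $V\times\Pi$ *conflict* if $x=y$ and $z\ne z'$, or if $xy\in E$ and $\|z-z'\|^2\ne m_{xy}$. The conflict graph can be computed in polynomial time, and its independent sets are exactly the placements.

Number the pairs $0,\dots,\lambda-1$ and give pair $i$ the weight $2^\lambda+2^i$. Distinct sets of pairs then have distinct weights, and larger sets are heavier.

Let $c$ be the constant of Lemma 22. A *key* is a placement $f$ of at most $4c+4$ vertices. Extend it to a placement $\bar f$ by the following rule: while some unplaced vertex has exactly one position that creates no conflict, place the least such vertex there. The algorithm keeps one placement $T[f]$ for each key.

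1. Set $T[f]=\bar f$ for every key $f$.
2. Perform $2n$ rounds, where $n=|V|$. In each round, for every ordered pair of keys $(f,g)$, replace $T[f]$ by the heaviest placement $r$ with $\bar f\subseteq r\subseteq T[f]\cup T[g]$.
3. Answer Yes if and only if $T[\emptyset]$ places all vertices.

To carry out an update, discard from $T[f]\cup T[g]$ the pairs that conflict with $\bar f$. The remaining pairs induce a bipartite conflict graph in which the pairs of $\bar f$ are isolated. Its heaviest independent set is found by one minimum cut computation. There are polynomially many keys, and the weights have polynomially many bits, so the algorithm runs in polynomial time.

A Yes answer is clearly correct. Suppose now that $M$ is realizable. By Lemma 18, the heaviest of all placements is a realization. Call it $p$, and use the preceding definitions and lemmas for this $p$.

For every key of the form $f=p|_S$ we have
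$$p|_{\operatorname{cl}(S)}\subseteq\bar f\subseteq p.\tag{7}$$
Indeed, the position $p_x$ never creates a conflict during the extension, which gives the second inclusion. By Observation 9, the final domain is closed, which gives the first.

**Claim 24.** *Let $f=p|_S$ be a key, and let $Z$ be a component of $U_{\operatorname{cl}(S)}$. If $p|_Z\subseteq T[f]\cup T[g]$ before the update $(f,g)$, then $p|_Z\subseteq T[f]$ after this update and at all later times.*

*Proof.* Let $r$ be the new value of $T[f]$. By (7) and Lemma 23(b), the set $p|_Z\cup r|_{V\setminus Z}$ is a placement. It contains $\bar f$ and is a candidate in the update. So $r|_Z$ is at least as heavy as $p|_Z$.

The set $r|_Z\cup p|_{V\setminus Z}$ is also a placement. By the choice of $p$, the set $p|_Z$ is at least as heavy as $r|_Z$. The two weights are equal, so $r|_Z=p|_Z$. The same argument applies to every later update of $T[f]$. ◁

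**Claim 25.** *If $|S|\le3c+3$ and $Z$ is a component of $U_{\operatorname{cl}(S)}$, then $p|_Z\subseteq T[p|_S]$ after $2|Z|$ rounds.*

*Proof.* We use induction on $|Z|$. Apply Lemma 22 with $X=S$ to obtain a set $S_0$. Choose $z\in Z$ and put $S^+=S\cup S_0\cup\{z\}$. Then $|S^+|\le4c+4$, so $p|_{S^+}$ is a key. The set $Z\setminus\operatorname{cl}(S^+)$ is a possibly empty union of components of $U_{\operatorname{cl}(S^+)}$, each smaller than $Z$.

Let $Z'$ be one of them, and let $Y$ be the component of $U_{\operatorname{cl}(S_0)}$ containing it. Put
$$S'=S_0\cup\big((S\cup\{z\})\cap Y\big).$$
By Lemma 23(a), $Z'$ is a component of $U_{\operatorname{cl}(S')}$. Moreover,
$$|S'|\le c+\tfrac23(3c+3)+1=3c+3.$$
By induction and Claim 24, $T[p|_{S'}]$ contains $p|_{Z'}$ from the end of round $2|Z|-2$ onwards.

By Claim 24, in round $2|Z|-1$ the entry $T[p|_{S^+}]$ acquires and retains $p|_{Z'}$ for every such $Z'$. By (7) it also contains $p|_{\operatorname{cl}(S^+)}$, so it contains $p|_Z$. In round $2|Z|$, Claim 24 transfers $p|_Z$ to $T[p|_S]$. ◁

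Take $S=\emptyset$, so that $U_{\operatorname{cl}(S)}=G$. By the two claims, $T[\emptyset]=p$ after $2n$ rounds, and the algorithm answers Yes. ∎

## 5 Completing the classification (distance from triviality II and III)

A thin path may have many chords. We show that they can all be made irrelevant by confining their ends to circles in orthogonal planes.

**Theorem 5(ii) (restated).** *If a hereditary class $\mathcal C$ is not shallow, then for some $d$, $d$-SNL on $\mathcal C$ with a constant number of anchors is NP-hard under non-uniform polynomial-time reductions.*

*Proof.* We reduce from Not-All-Equal 3-SAT without negations, which is NP-hard even when each variable occurs four times [9]. Assign numbers $\zeta_C$ to the clauses by Observation 13. Form a list $\omega_1,\dots,\omega_n$ that contains $\prod_{C\ni x}\zeta_C$ for each variable $x$, and $\zeta_C$ for each clause $C$.

In a product $\prod_i\omega_i^{\pm1}$, the exponent of $\zeta_C$ is the sum of the signs of its three variables and one free sign. It can be made zero exactly when the three signs are not all equal. So the formula is a yes-instance if and only if
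$$\prod_{i=1}^n\omega_i^{\pm1}=1\quad\text{for some choice of signs.}\tag{8}$$

Fix $q$ such that $\mathcal C$ has arbitrarily long $q$-thin paths. Take such a path $v_{-1}v_0\dots v_{n+1}$, and color its edges with $q$ colors so that each color class is an induced matching. Let $G\in\mathcal C$ be the subgraph induced by $v_0,\dots,v_n$.

Let $u_i\in\{0,1\}^q$ be the indicator vector of the two colors on the path edges at $v_i$. Three consecutive edges have distinct colors, so $\|u_i\|^2=2$ and $\langle u_{i-1},u_i\rangle=1$. If $v_iv_j$ is a chord, then no path edge at $v_i$ has the color of a path edge at $v_j$. So $\langle u_i,u_j\rangle=0$.

We work in $\mathbb C^q=\mathbb R^{2q}$. The origin is an anchor. For each $u\in\{0,1\}^q$ with two ones, we also take as anchors the point $u$ and a rational basis of the orthogonal complement of the real plane $\mathbb Cu$. This gives at most $q^3$ anchors.

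Require $v_i$ to have squared distance $2$ from the origin, and $2+\|b\|^2$ from each basis vector $b$ belonging to $u_i$. These conditions say exactly that $p_{v_i}=z_iu_i$ for some $z_i\in\mathbb C$ with $|z_i|=1$. Force $z_0=z_n=1$ by prescribing distance zero from $v_0$ to the anchor $u_0$ and from $v_n$ to the anchor $u_n$. We have
$$\|z_iu_i-z_ju_j\|^2=4-2\langle u_i,u_j\rangle\operatorname{Re}(z_i\bar z_j).$$

Give every chord the squared length $4$. These constraints hold automatically. Give the edge $v_{i-1}v_i$ the squared length $4-2\operatorname{Re}\omega_i$. This constraint says that $z_i=z_{i-1}\omega_i^{\pm1}$. The instance is therefore realizable in dimension $2q$ if and only if (8) holds. All its numbers are rationals with $O(\log n)$ bits. ∎

We next verify the examples from the introduction.

**Lemma 26.** *For all $s$ and $t$, the following classes are shallow: (a) the $sP_2$-free graphs; (b) the $(P_t,K_{t,t})$-free graphs; (c) the $(P_5+sP_1)$-free graphs.*

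*Proof.* Let $P$ be a $q$-thin path, with its edges colored by the $q$ matchings, and let $G'$ be the graph induced by its vertices. At most one edge of each color meets a given clique, so $G'$ has clique number at most $2q$.

(a) Each color occurs fewer than $s$ times.

(b) If $P$ is long, Proposition 11(b) gives a large complete bipartite subgraph of $G'$. Since the clique number is bounded, Ramsey's theorem gives an independent set of size $t$ on each side. This is an induced $K_{t,t}$.

(c) Call two disjoint sets *anticomplete* if no edge joins them. A vertex outside a set is *mixed* on it if it has both a neighbor and a non-neighbor there. We use the following fact.

(∗) No vertex $v$ is mixed on $s+2$ pairwise anticomplete connected sets.

Indeed, each such set has an edge with exactly one end adjacent to $v$. Two of these edges form an induced $P_5$ with $v$, and the other sets supply $s$ isolated vertices.

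We bound the length of $P$ by induction on the clique number $\omega$ of $G'$. The case $\omega=1$ is trivial. Let $b$ be the bound for clique number at most $\omega-1$. The graph $G'$ is connected and $P_{5+2s}$-free, so it has bounded diameter. If $P$ is long enough, some vertex $v$ therefore has very large degree in $G'$.

We can then choose many disjoint subpaths of $P$ with $b+1$ edges, each avoiding $v$ and starting at a neighbor of $v$. By the choice of $b$, the vertex $v$ is mixed on each of them. By Ramsey's theorem, some $s+3$ of them, $B_1,\dots,B_{s+3}$, have the same color sequence and the same adjacency matrix between $B_i$ and $B_j$ for all $i<j$.

We show by induction on $r$ that their initial segments with $r$ vertices are pairwise anticomplete. For $r\le2$ this holds because their first edges have the same color. Suppose that it holds for $r$ and fails for $r+1$. The $r$th edges form an induced matching. So the $(r+1)$th vertex of one subpath has a neighbor among the first $r-1$ vertices of another, and is not adjacent to the $r$th. By homogeneity, the $(r+1)$th vertex of $B_1$ or of $B_{s+3}$ is mixed on the $r$-vertex initial segments of all the other subpaths. This contradicts (∗).

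Thus the $B_i$ are pairwise anticomplete, and $v$ itself contradicts (∗). ∎

**Corollary 6 (restated).** *On $H$-free graphs, $d$-SNL is polynomial-time solvable for every $d$ if $H$ is an induced subgraph of some $sP_2$ or $P_5+sP_1$. Otherwise $10$-SNL is NP-hard.*

*Proof.* The first statement follows from Lemma 26 and Theorem 5(i). For the second, it suffices to construct $H$-free graphs with $5$-thin paths of any given length.

If $H$ is not a disjoint union of paths, we use the paths themselves. Otherwise $H$ has a component with at least three vertices. Either this component has at least six vertices, or some other component has an edge. In both cases $H$ contains an induced $P_3+P_2$.

Take the graph on $[n]$ in which $i$ and $j$ are adjacent when $|i-j|=1$ or $i-j\equiv\pm2\pmod5$. Two consecutive residue classes induce a graph of maximum degree at most one. Hence the path $1,2,\dots,n$ is $5$-thin. The ends of any edge have distinct residues, so their common non-neighbors lie in two consecutive residue classes and contain no $P_3$. The graph is therefore $(P_3+P_2)$-free, and so it is $H$-free. ∎

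**Theorem 8 (restated).** *For a robust parameter $\pi$, the problem $d$-EDMC parameterized by $d+\pi$ is (i) FPT if every $\mathcal C_k$ has bounded independence number; (ii) in XP and W[1]-hard if this fails but every $\mathcal C_k$ is shallow; and (iii) NP-hard for bounded $d$ and $\pi$ otherwise.*

*Proof.* Part (i) follows from Theorem 2. Membership in XP in part (ii) follows from Theorem 5(i), whose proof does not use that the class is hereditary.

Suppose that $\mathcal C_k$ has unbounded independence number. Then every edgeless graph has $\pi\le g(k)$. Adding the vertices of a vertex cover one at a time shows that $\pi$ is bounded by a function of the vertex cover number. Theorem 1 now gives W[1]-hardness.

Finally, suppose that $\mathcal C_k$ is not shallow. Apply Theorem 5(ii) to its closure under induced subgraphs, on which $\pi\le g(k)$. Turn the anchors into vertices as in the proof of Theorem 5(i). Only a constant number of vertices is added, so $\pi$ remains bounded. ∎

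## 6 Concluding remarks and open questions

Both algorithms also apply to positive semidefinite completion with rank at most $d$ and specified diagonal. Adding one vertex for the origin turns that problem into $d$-EDMC.

Without anchors, some classes that are not shallow are still tractable. Chordal graphs [3, 17] and graphs of bounded fill-in [11] are examples. By Theorem 5(ii), in every such hereditary class a constant number of extra rows and columns causes hardness in some dimension. Classifying $d$-EDMC on these classes themselves remains open.

Our dichotomy concerns all fixed dimensions at once, and the dimension in the hardness proof depends on the class. It would be interesting to locate the boundary for $d=2$ and $d=3$ separately.

Finally, we have not optimized any constants. The exponent in Theorem 5(i) and the size bound in Theorem 2 are very large. Is there a compression of size polynomial in $\alpha$ for each fixed $d$?

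## References

1. C. C. Aggarwal, J. B. Orlin, and R. P. Tai. Optimized crossover for the independent set problem. *Oper. Res.* 45, 1997.
2. J. Aspnes, D. Goldenberg, and Y. R. Yang. On the computational complexity of sensor network localization. *ALGOSENSORS*, 2004.
3. M. Bakonyi and C. R. Johnson. The Euclidean distance matrix completion problem. *SIAM J. Matrix Anal. Appl.* 16, 1995.
4. E. Balas and W. Niehaus. Finding large cliques in arbitrary graphs by bipartite matching. In *Cliques, Coloring, and Satisfiability*, DIMACS Series 26, 1996.
5. S. Basu, R. Pollack, and M.-F. Roy. *Algorithms in Real Algebraic Geometry*. 2nd edition, Springer, 2006.
6. B. Berger, J. Kleinberg, and T. Leighton. Reconstructing a three-dimensional model with arbitrary errors. *J. ACM* 46, 1999.
7. N. Brettell, J. Horsfield, and D. Paulusma. Colouring $(sP_1+P_5)$-free graphs: a mim-width perspective. arXiv:2004.05022, 2020.
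8. G. E. Collins. Quantifier elimination for real closed fields by cylindrical algebraic decomposition. *LNCS* 33, 1975.
9. A. Darmann and J. Döcker. On simplified NP-complete variants of Not-All-Equal 3-Sat and 3-Sat. arXiv:1908.04198, 2019.
10. M. Eisenberg-Nagy, M. Laurent, and A. Varvitsiotis. Complexity of the positive semidefinite matrix completion problem with a rank constraint. arXiv:1203.6602, 2012.
11. F. V. Fomin, P. A. Golovach, M. S. Ramanujan, and S. Saurabh. Algorithms for Euclidean distance matrix completion: exploiting proximity to triviality. arXiv:2603.19447, 2026.
12. F. Galvin, I. Rival, and B. Sands. A Ramsey-type theorem for traceable graphs. *J. Combin. Theory Ser. B* 33, 1982.
13. A. Gyárfás. Problems from the world surrounding perfect graphs. *Zastos. Mat.* 19, 1987.
14. D. Haussler and E. Welzl. $\varepsilon$-nets and simplex range queries. *Discrete Comput. Geom.* 2, 1987.
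15. S. Huang and Y. Zhou. List 3-coloring graphs with no long induced paths. arXiv:2612.45155, 2026.
16. B. M. P. Jansen and A. Pieterse. Optimal sparsification for some binary CSPs using low-degree polynomials. *ACM Trans. Comput. Theory* 11, 2019.
17. M. Laurent. Polynomial instances of the positive semidefinite and Euclidean distance matrix completion problems. *SIAM J. Matrix Anal. Appl.* 22, 2001.
18. K. Menger. Untersuchungen über allgemeine Metrik. *Math. Ann.* 100, 1928.
19. N. Robertson and P. D. Seymour. Graph minors. XIII. The disjoint paths problem. *J. Combin. Theory Ser. B* 63, 1995.
20. N. Sauer. On the density of families of sets. *J. Combin. Theory Ser. A* 13, 1972.
21. J. B. Saxe. Embeddability of weighted graphs in $k$-space is strongly NP-hard. *17th Allerton Conference*, 1979.
22. A. M.-C. So and Y. Ye. Theory of semidefinite programming for sensor network localization. *Math. Program.* 109, 2007.
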